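\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title[Convergence rates for expansions in Gaussians]{Coulomb singularities
and convergence rates for expansions in Gaussians}
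\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussians are the usual trial functions of molecular quantum mechanics. For
interacting electrons, the error of a $K$-term Gaussian expansion is known to
decay faster than any power of $K$, while root-exponential bounds have been
confined to one-centre, one-electron problems. We prove that every bound state
of $N$ particles with Coulomb interactions is approximated in $H^1$ by $K$
explicitly correlated Gaussians with error $O(\exp(-cK^{1/(4N)}))$. The
Gaussians are explicit and do not depend on the state. As a consequence, the
ground state energy of a fixed molecule can be computed in time polynomial in
the number of digits. We also show that a nuclear cusp rules out any rate
better than $\exp(-C\sqrt K)$, and that in general the exponent $1/(4N)$ cannot
be raised above $1/(2N)$. Finally, we obtain the rate $\exp(-cK^{1/4})$ for the
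Hartree--Fock orbitals of any molecule in a basis of atom-centred Gaussians.
The construction adapts a multiscale approximation introduced by Naulet and
Rousseau for Bayesian mixtures of Gaussians.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most calculations of molecular electronic structure use Gaussian trial
functions, because the matrix elements of the Coulomb Hamiltonian are then
available in closed form. Gaussian orbitals were introduced by
\citet{Boys1950}, and their many-particle versions by \citet{Boys1960} and
\citet{Singer1960}. The latter give some of the most accurate energies known
for small atoms and molecules, see \citet{Mitroy2013} and \citet{Hiyama2003}
for reviews.

A Gaussian orbital attached to a nucleus $R\in\R^3$ is a function
\begin{equation}
  \label{eq:gto}
  y\mapsto (y-R)^\alpha e^{-\zeta|y-R|^2},\qquad \alpha\in\mathbb N^3,\ \zeta>0,
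\end{equation}
and an explicitly correlated Gaussian (ECG) for $N$ particles is a function
\begin{equation}
  \label{eq:ecg}
  (x_1,\dots,x_N)\mapsto
  \exp\Big(-\sum_{i,k=1}^N B_{ik}\,(x_i-y_i)\cdot(x_k-y_k)\Big),
\end{equation}
where $B$ is positive definite and $y_1,\dots,y_N\in\R^3$. The ECG is called
centred if all the $y_i$ vanish. These functions are entire, whereas
wavefunctions have cusps where particles meet. It is therefore not obvious how
many of them are needed to reach a given accuracy.

The case of the hydrogen atom is well understood. \citet{Klopper1986} observed
errors of the form $\exp(-c\sqrt K)$ with $K$ Gaussians, and bounds of this
type were proved by \citet{Kutzelnigg1994} and \citet{Braess1995}. Further a
priori estimates for Hermite and even-tempered bases are in
\citet{Bachmayr2014}. The root-exponential bounds rest on an explicit
representation of a radial function as a scale mixture of Gaussians. For
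one-particle models, weighted analytic regularity \citep{Maday2020} is the
property behind root-exponential convergence of $hp$ finite elements, but these
are not Gaussian bases.

Much less is known for interacting electrons. The usual expansion in products
of orbitals converges only algebraically, already for helium \citep{Hill1985}.
The best general result known to us is that of \citet{Scholz2017}, who show
that anisotropic Gaussians multiplied by polynomials reach every algebraic
order. This leaves open whether accuracy $\epsilon$ can be obtained with a
number of terms polynomial in $\log(1/\epsilon)$, as it can for hydrogen. We
know of no such bound for helium, nor for atom-centred orbitals in a molecule.

Our starting point is a construction from statistics. To study regression with
a heavy-tailed design, \citet{NauletRousseau2016} approximate a function by
Gaussians of $J$ dyadic widths. The centres at each width lie on a lattice
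whose mesh is of order $J^{-1/2}$ times the width, so that Poisson summation
makes the discretization error exponentially small in $J$ (see also
\citealp{Hangelbroek2010,Mazya2007}). Their key step is to keep each width only
on its own region, which shrinks with the width. We use the same scheme, with
regions that shrink to the places where two particles collide. We apply it to
the Hamiltonian
\begin{equation}
  \label{eq:model}
  H=-\dv(A\nabla)+V,\qquad
  V(x)=\sum_{i=1}^N\sum_{a=1}^M\frac{c_{ia}}{|x_i-R_a|}
  +\sum_{1\le i<k\le N}\frac{c'_{ik}}{|x_i-x_k|},
\end{equation}
on $\R^{3N}$. Here $A$ is a constant real positive definite matrix, the
coefficients are real, and $R_1,\dots,R_M$ are $M\ge1$ distinct points. A
molecule with clamped nuclei has $A=I/2$, $c_{ia}=-Z_a$ and $c'_{ik}=1$. A
system of $N+1$ particles of finite masses takes this form, with $M=1$, in
coordinates relative to one of the particles.

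The difficulty is that the collision sets have dimension $3N-3$ and intersect
one another. Covering them with small isotropic Gaussians costs a power of
$1/\epsilon$. We give a separate width to each edge of a minimal spanning tree
of the configuration, and we prove that bound states are analytic on the
matching anisotropic scales, uniformly over all collisions. The resulting rates
are collected in Table~\ref{tab:summary}.

\begin{table}[!htb]
  \centering
  \caption{Values of $q$ such that $K$ terms give an $H^1$ error
  $O(\exp(-cK^{1/q}))$. The last two lines are lower bounds on $q$, valid for
  each of the first three families.}
  \label{tab:summary}
  \begin{tabular}{l|c|c}
    \toprule
    & $N=1$ & $N\ge2$\\
    \midrule
    Floating ECGs & $4$ & $4N$\\
    Gaussian orbitals in relative coordinates & $4$ & $4N$\\
    Centred ECGs, rotation-invariant atomic states & $2$ & $4N-3$\\
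    \midrule
    Lower bound, any state with a nuclear cusp & $2$ & $2$\\
    Lower bound, worst case over \eqref{eq:model} & $2$ & $2N$\\
    \bottomrule
  \end{tabular}
\end{table}

Section~\ref{sec:rates} describes the trial spaces and states the results,
including those for the Hartree--Fock model. Section~\ref{sec:proofs} develops
the approximation and regularity theory, from which the theorems are derived in
Sections~\ref{sec:pf1}--\ref{sec:pf3}. Three lemmas are proved in the
appendices.

\subsection{Notations}

We put $D:=3N$. We index the terms of $V$ by a set $\cE$ of \emph{edges}. To an
edge $e$ corresponds an affine map $\ell_e:\R^D\to\R^3$, equal to $x_i-R_a$ or
to $x_i-x_k$. Its linear part is $L_e$, and $r_e:=|\ell_e|$, so that
$V=\sum_e c_e/r_e$. All edges are kept, even if $c_e=0$. At a point $x$ where no
$r_e$ vanishes we define
\[
  \|v\|_x:=\max_{e\in\cE}\frac{|L_ev|}{r_e(x)}\quad(v\in\R^D),\qquad
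  \varrho(x):=\min\Big\{1,\min_{e\in\cE}r_e(x)\Big\}.
\]

We write $\langle\cdot,\cdot\rangle$ for the bilinear $L^2$ pairing, $Y^*$ for
the dual of a space $Y$, and $\dist$ for the distance in $H^1$. Hardy's
inequality $\|u/r_e\|_2\le2\|\nabla u\|_2$ is used throughout.

The constants $c,C>0$, and those implied by $\lesssim$, may depend on the
Hamiltonian and on the function being approximated. They never depend on the
size of the trial space.

\section{Convergence rates for Gaussian expansions of bound states}
\label{sec:rates}

To allow for the Pauli principle, we fix a group $G$ of permutations of the
particles that commute with $H$, and a character $\varepsilon:G\to\{\pm1\}$. We
work in
\[
  \cH:=\{u\in L^2(\R^D):u\circ\pi=\varepsilon(\pi)u\text{ for all }\pi\in G\}.
\]
For electrons, $G$ permutes the particles of equal spin and $\varepsilon$ is
the signature. The trivial group is allowed. A \emph{bound state} is an
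eigenfunction of $H|_{\cH}$ whose eigenvalue is isolated in the spectrum of
$H|_{\cH}$ and has finite multiplicity. Every eigenvalue below the essential
spectrum of $H|_{\cH}$ is of this kind. Since $H$ is real, we take bound states
to be real.

\subsection{Families of trial spaces}

Merge all the nuclei into a single vertex $0$. Then $\cE$ is the edge set of a
multigraph on $\{0,1,\dots,N\}$. For each spanning tree $T$ of this multigraph,
the relative positions $(\ell_e)_{e\in T}$ are affine coordinates on $\R^D$.
Given a finite set $\cB$ of functions on $\R^3$, we let
\[
  \cS(\cB):=\operatorname{span}\Big\{\prod_{e\in T}b_e(\ell_e(x)):\
  T\text{ a spanning tree},\ b_e\in\cB\Big\}.
\]
This space is spanned by $O(|\cB|^N)$ products. Combining several systems of
relative coordinates, with widths in geometric progression, is a familiar
device in few-body calculations \citep{Hiyama2003}.

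\subsubsection{Floating Gaussians}

For $m\ge1$ let
\[
  \cF_m:=\big\{y\mapsto\exp(-|2^jy-k/\sqrt m|^2):\
  j\in\Z,\ |j|\le m,\ k\in\Z^3,\ |k|\le m\big\}.
\]
The width $2^{-j}$ comes with the mesh $2^{-j}/\sqrt m$, and is used only in
the ball of radius $2^{-j}\sqrt m$. Each product spanning $\cS(\cF_m)$ is an
ECG.

\subsubsection{Gaussian orbitals}

For $m\ge1$ let
\[
  \cO_m:=\big\{y\mapsto y^\alpha\exp(-4^j|y|^2):\
  j\in\Z,\ |j|\le m,\ \alpha\in\mathbb N^3,\ |\alpha|\le m\big\}.
\]
When $N=1$, the space $\cS(\cO_m)$ is spanned by an even-tempered set of
orbitals \eqref{eq:gto} on each nucleus. Both $\cF_m$ and $\cO_m$ have $O(m^4)$
elements.

\subsubsection{Centred Gaussians}

For an atom, that is when $M=1$ and $R_1=0$, a state that is invariant under
the simultaneous action of $O(3)$ on all particles is usually expanded in the
centred ECGs
\begin{equation}
  \label{eq:centred}
  \exp\Big(-\sum_{e\in\cE}\zeta_e\,r_e(x)^2\Big),\qquad\zeta_e\ge0,
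\end{equation}
where the quadratic form is positive definite.

\subsection{Convergence rates in the trial spaces}

The next theorem is proved in Section~\ref{sec:pf1}.

\begin{theorem}
  \label{thm:main}
  Let $\psi$ be a bound state of \eqref{eq:model}. There are $c,C>0$ such that
  the following statements hold for all $m,K\ge1$.
  \begin{itemize}
    \item For floating Gaussians,
    \[\dist(\psi,\cS(\cF_m))\le Ce^{-cm}.\]
    In particular, some linear combination of $K$ ECGs approximates $\psi$ in
    $H^1$ with error at most $C\exp(-cK^{1/(4N)})$.
    \item For Gaussian orbitals,
    \[\dist(\psi,\cS(\cO_m))\le Ce^{-cm}.\]
    \item If $M=1$, $R_1=0$ and $\psi$ is $O(3)$-invariant, some linear
    combination of $K$ functions \eqref{eq:centred} approximates $\psi$ in
    $H^1$ with error at most $C\exp(-cK^{1/q})$, where $q=2$ if $N=1$ and
    $q=4N-3$ if $N\ge2$.
  \end{itemize}
\end{theorem}

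For instance, the ground state of helium is approximated at the rate
$\exp(-cK^{1/5})$ by centred ECGs. The first two families do not depend on
$\psi$, so they give error bounds for the Rayleigh--Ritz method without any
nonlinear optimization.

\begin{corollary}
  \label{cor:ritz}
  Suppose that $H|_{\cH}$ has at least $k\ge1$ eigenvalues below its essential
  spectrum, counted with multiplicity, and call the lowest ones
  $E_1\le\dots\le E_k$. Let $E_k^{(m)}$ be the $k$-th Ritz value in
  $\cS(\cF_m)\cap\cH$ or in $\cS(\cO_m)\cap\cH$. Then, for $m$ large,
  \[0\le E_k^{(m)}-E_k\le Ce^{-cm}.\]
  If moreover $A$, the $c_e$ and the $R_a$ are rational, there is an algorithm,
  depending on $H$, that computes $E_1$ with error $2^{-p}$ in a number of bit
  operations polynomial in $p$.
\end{corollary}

The root in the exponent cannot be removed, whatever the choice of centres and
widths. Let $e_K(\psi)$ be the infimum of the $L^2$ errors over all linear
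combinations of $K$ functions, each of which is an arbitrary ECG or one of the
products spanning some $\cS(\cO_m)$.

\begin{theorem}
  \label{thm:lower}
  Let $A=I/2$.
  \begin{itemize}
    \item Let $\psi$ be a bound state and $e$ an edge between a particle and a
    nucleus with $c_e\ne0$. Suppose that $\psi(x^0)\ne0$ at some point $x^0$
    where $r_e$ vanishes and no other distance does. Then
    $e_K(\psi)\ge c\exp(-C\sqrt K)$ for all $K\ge1$.
    \item The ground state $\psi=\prod_ie^{-|x_i|}$ of
    $\sum_{i=1}^N(-\frac12\Delta_i-|x_i|^{-1})$ satisfies
    $e_K(\psi)\ge c\exp(-CK^{1/(2N)})$ for all $K\ge1$.
  \end{itemize}
\end{theorem}

Thus the exponents of Theorem~\ref{thm:main} are within a factor $2$ of the
best ones valid for all Hamiltonians \eqref{eq:model}. We do not determine the
exact exponent for a given interacting system, and we do not track the
dependence of the constants on $N$.

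\subsection{A nonlinear model: Hartree--Fock orbitals}

For $\nu$ spin orbitals $u=(u_1,\dots,u_\nu)$, $u_i\in H^1(\R^3;\CC^2)$, the
Hartree--Fock energy is
\begin{multline*}
  \mathsf E(u):=\int\Big(\frac12|\nabla u|^2-\sum_{a=1}^M
  \frac{Z_a|u|^2}{|y-R_a|}\Big)dy\\
  +\frac12\iint\frac{|u(y)|^2|u(y')|^2-\big|\sum_iu_i(y)u_i(y')^*\big|^2}
  {|y-y'|}\,dy\,dy',
\end{multline*}
with Euclidean norms on vectors and matrices. We call \emph{Hartree--Fock
solution} an orthonormal family that is a critical point of
$\mathsf E(u)-\sum_i\lambda_i\|u_i\|_2^2$ for some $\lambda_1,\dots,\lambda_\nu<0$.
If the $Z_a$ are positive and $\nu<1+\sum_aZ_a$, then the minimum of
$\mathsf E$ over orthonormal families is attained at such a solution
\citep{LiebSimon1977}.

\begin{theorem}
  \label{thm:hf}
  Let $X_m$ be the complex span of the $K=O(m^4)$ atom-centred orbitals
  \[
    (y-R_a)^\alpha\exp(-4^j|y-R_a|^2),\qquad
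    1\le a\le M,\quad|\alpha|\le m,\quad|j|\le m.
  \]
  Each component of a Hartree--Fock solution $u$ is at $H^1$ distance at most
  $Ce^{-cm}$ from $X_m$. If $u$ is a minimizer then, for $m$ large, the minimum
  of $\mathsf E$ over orthonormal families with components in $X_m$ exceeds
  $\mathsf E(u)$ by at most $C\exp(-cK^{1/4})$.
\end{theorem}

Neither uniqueness nor nondegeneracy of the solution is assumed.

\section{Proofs}
\label{sec:proofs}

The upper bounds are obtained by checking three conditions on a real function
$u$ on $\R^D$.
\begin{itemize}
  \item Sobolev condition:
  \begin{equation}\label{eq:C1}u\in H^2(\R^D).\end{equation}
  \item Tail condition:
  \begin{equation}\label{eq:C2}|x|\,(|u|+|\nabla u|)\in L^2(\R^D).\end{equation}
  \item Analyticity condition: $u$ is smooth on the set where no $r_e$
  vanishes, and on this set, for all $k\ge0$ and $v_1,\dots,v_k\in\R^D$,
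  \begin{equation}
    \label{eq:C3}
    |\partial_{v_1}\cdots\partial_{v_k}u(x)|
    \le C^{k+1}\,k!\,\varrho(x)^{-D/2}\,\|v_1\|_x\cdots\|v_k\|_x .
  \end{equation}
\end{itemize}
The power of $\varrho(x)$ in \eqref{eq:C3} does not grow with $k$. In
particular, there is no further loss in differentiating along a translation of
a tight cluster of particles. We first show that the three conditions give the
rates, and then establish \eqref{eq:C3}.

\subsection{Approximation at a single scale}

The two lemmas below are proved in Appendix~\ref{app:single}. The first plays
the part of the lattice approximation in \citet{NauletRousseau2016}. We
deconvolve by a differential operator instead of a Fourier multiplier, which
keeps the centres inside the support of the function.

\begin{lemma}
  \label{lem:lattice}
  Let $B\ge1$. There are $b,b'\in(0,1)$, depending only on $B$ and $N$, with
  the following property. Let $n>D$ be an integer, and let $U\in C^\infty(\R^D)$
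  be supported in $\{|z|\le2\sqrt N\}$, with
  \[\|\partial^\beta U\|_\infty\le\Lambda(Bn)^{|\beta|}\qquad(|\beta|\le3n).\]
  If $b/(4n)\le\sigma^2\le b/n$ and $0<h\le b'/n$, there are real numbers
  $(a_k)_{k\in\Z^D}$, equal to zero unless $hk\in\supp U$, such that
  \[
    \Big\|U-\sum_ka_ke^{-|\cdot-hk|^2/\sigma^2}\Big\|_{H^1}\lesssim2^{-n}\Lambda,
    \qquad\sum_k|a_k|\lesssim3^n\Lambda .
  \]
  The implied constants depend only on $B$ and $N$.
\end{lemma}

\begin{lemma}
  \label{lem:centre}
  If $a\in\R^D$ and $|a|\le\sqrt m/30$, there is a polynomial $P$ of degree at
  most $m$ such that
  $\|e^{-|\cdot-a|^2}-Pe^{-|\cdot|^2}\|_{H^1}\lesssim2^{-m}$, with an implied
  constant depending only on $N$.
\end{lemma}

\subsection{Construction of the multiscale approximation}

\begin{proposition}
  \label{pro:approx}
  If $u$ satisfies \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:C3}, then
  \[\dist(u,\cS(\cF_m))+\dist(u,\cS(\cO_m))\le Ce^{-cm}.\]
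  In $\cS(\cF_m)$ this bound is achieved with coefficients whose absolute
  values sum to at most $Ce^{Cm}$.
\end{proposition}

\begin{proof}
  We may assume $m$ large. Put $n:=\lfloor c_*m\rfloor$ and
  $J:=\lfloor n/(D+2)\rfloor$, where $c_*\in(0,1/3)$ is fixed in Step~3.

  \emph{Step 1: dyadic decomposition.} We use Ehrenpreis cutoffs
  \citep[Section~1.4]{Hormander1990}. Rescale a fixed smooth probability
  density on $\R^3$ so that it is supported in $\{|y|\le1/(6n)\}$, and let
  $\Theta$ be the convolution of $3n$ copies of it with the indicator of
  $\{|y|\le3/2\}$. Then $0\le\Theta\le1$, $\Theta=1$ on $\{|y|\le1\}$ and
  $\Theta=0$ on $\{|y|\ge2\}$. Placing each derivative on a different copy
  gives $\|\partial^\beta\Theta\|_\infty\le(Cn)^{|\beta|}$ for $|\beta|\le3n$.

  Let $\theta(y):=\Theta(y)-\Theta(2y)$ and, for $j\in\{-J,\dots,J\}^{\cE}$,
  \[\chi_j(x):=\prod_{e\in\cE}\theta(2^{j_e}\ell_e(x)).\]
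  On the support of $\chi_j$ we have $\frac12\le2^{j_e}r_e\le2$ for every $e$.
  With $\delta:=2^{-J}$, the sum of these functions is
  \[
    \chi:=\sum_j\chi_j=\prod_{e\in\cE}
    \big[\Theta(\delta\ell_e)-\Theta(2\ell_e/\delta)\big].
  \]
  The factor indexed by $e$ is bounded by $1$, and equals $1$ when
  $\delta\le r_e\le1/\delta$. Its gradient is $O(n/\delta)$ on
  $\{r_e<\delta\}$ and $O(n)$ on $\{r_e>1/\delta\}$. Hence
  \[
    \|(1-\chi)u\|_{H^1}\lesssim\sum_e\Big(\|\nabla u\|_{L^2(r_e<\delta)}
    +\frac n\delta\|u\|_{L^2(r_e<\delta)}+n\|u\|_{H^1(r_e>1/\delta)}\Big).
  \]
  The first norm on the right is $O(\delta)$, by \eqref{eq:C1} and Hardy's
  inequality. The second is $O(\delta^{3/2})$, by the embedding
  $H^2(\R^3)\subset L^\infty$ applied to one particle with the others frozen.
  The third is $O(\delta)$ by \eqref{eq:C2}. Therefore
  \begin{equation}
    \label{eq:trunc}
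    \Big\|u-\sum_j\chi_ju\Big\|_{H^1}\lesssim n2^{-J/2}.
  \end{equation}

  \emph{Step 2: coordinates for one piece.} Fix $j$, and let $T$ be a spanning
  tree of least total weight for the weights $2^{-j_e}$. Use the coordinates
  $z=(z_f)_{f\in T}$ given by $z_f:=2^{j_f}\ell_f(x)$, and define
  $U_j(z):=(\chi_ju)(x)$. This function is smooth and supported in
  $\{|z|\le2\sqrt N\}$.

  A derivative in one component of $z_f$ is a derivative $\partial_v$, where
  $|L_fv|=2^{-j_f}$ and $L_{f'}v=0$ for the other edges $f'\in T$. For any
  $e\in\cE$, the map $L_e$ is a signed sum of the $L_{f'}$ along the path of
  $T$ joining the endpoints of $e$. So $L_ev=0$ unless $f$ is on this path. If
  it is, then $2^{-j_f}\le2^{-j_e}$, since otherwise replacing $f$ by $e$ would
  give a lighter tree. In all cases
  \[|L_ev|\le2^{-j_e}\qquad\text{for every }e\in\cE.\]

  It follows that the $z$-derivatives of order $k\le3n$ of each factor of
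  $\chi_j$ are bounded by $(Cn)^k$. It also follows that $\|v\|_x\le2$ on
  $\supp\chi_j$, where moreover $\varrho\ge2^{-J-1}$. By \eqref{eq:C3},
  Leibniz's rule and the bound $k!\le(3n)^k$, we obtain
  \[
    \|\partial^\beta U_j\|_\infty\le\Lambda(Bn)^{|\beta|}\quad(|\beta|\le3n),
    \qquad\Lambda:=C2^{DJ/2},
  \]
  with $B$ and $C$ independent of $j$, $n$ and $c_*$.

  \emph{Step 3: Gaussians for one piece.} Take $b,b'$ from
  Lemma~\ref{lem:lattice}. Choose an integer $s$ such that $\sigma:=2^{-s}$
  satisfies $b/(4n)\le\sigma^2\le b/n$, and put $h:=\sigma/\sqrt m$. We fix
  $c_*$ so small that $\sqrt{bc_*}\le b'$ and $4\sqrt{Nc_*/b}\le1/30$. Then
  $h\le b'/n$, and for $hk\in\supp U_j$,
  \begin{equation}
    \label{eq:centres}
    \frac{|k|}{\sqrt m}=\frac{|hk|}{\sigma}\le\frac{2\sqrt N}{\sigma}
    \le\frac{\sqrt m}{30}.
  \end{equation}
  Lemma~\ref{lem:lattice} approximates $U_j$, with error $O(2^{-n}\Lambda)$, by
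  a combination of the functions
  \[
    e^{-|z-hk|^2/\sigma^2}
    =\prod_{f\in T}\exp\big(-|2^{j_f+s}\ell_f(x)-k_f/\sqrt m|^2\big).
  \]
  Here $|k_f|\le m$ by \eqref{eq:centres}, and $|j_f+s|\le J+O(\log n)\le m$.
  These functions therefore belong to $\cS(\cF_m)$.

  By \eqref{eq:centres} we may also apply Lemma~\ref{lem:centre} to each of
  them, in the variable $z/\sigma$. The additional error is
  $O(3^n2^{-m}\Lambda)$, which is $O(2^{-n}\Lambda)$ because $m\ge3n$. The new
  approximation is a polynomial of degree at most $m$ in $(\ell_f)_{f\in T}$,
  multiplied by $\prod_{f\in T}\exp(-4^{j_f+s}r_f^2)$. It belongs to
  $\cS(\cO_m)$.

  \emph{Step 4: summation.} Going back from $z$ to $x$ multiplies $H^1$ norms
  by at most $C2^{(D/2+1)J}$. There are $(2J+1)^{|\cE|}$ pieces. With
  \eqref{eq:trunc}, the total error in either space is at most a constant times
  \[n2^{-J/2}+(2J+1)^{|\cE|}\,2^{(D+1)J-n}.\]
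  This is $O(e^{-cm})$, since $n\ge(D+2)J$. The bound on the coefficients
  follows from the last estimate in Lemma~\ref{lem:lattice}.
\end{proof}

\subsection{Analyticity near the collisions}

We treat the linear and nonlinear problems together. Let $Y$ be either the real
space $H^1\cap\cH$, in which case $p=1$, or $H^1(\R^D;\R^p)$. Consider on $Y$
the functional
\begin{equation}
  \label{eq:L}
  \cL(u):=\sum_{b=1}^p\int\big(A\nabla u_b\cdot\nabla u_b+(V-\lambda_b)u_b^2\big)
  +\iint\frac{Q(u(y),u(y'))}{|y-y'|}\,dy\,dy'.
\end{equation}
The $\lambda_b$ are real, and $Q$ is a real polynomial that is homogeneous of
degree two in each of its two vector arguments. The last term is present only
when $N=1$.

\begin{proposition}
  \label{pro:analytic}
  Let $u$ be a critical point of $\cL$ such that the Hessian
  $\cL''(u):Y\to Y^*$ is Fredholm of index zero. Then each component of $u$
  satisfies \eqref{eq:C3}.
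\end{proposition}

The proof moves all the particles by one deformation of $\R^3$. This device is
due to \citet{Hunziker1986}. It was used by \citet{Jecko2010} to reprove the
analyticity of the electron density, first obtained by \citet{Fournais2004}
through derivatives along clusters. Deducing analyticity from the implicit
function theorem is also a known method, see \citet{Angenent1990}. Related
weighted estimates for each fixed order of differentiation are in
\citet{Ammann2012} and \citet{Fournais2021}. The uniformity in \eqref{eq:C3}
comes from using all Lipschitz deformations as a single parameter.

\begin{proof}
  \emph{Step 1: the deformed functional.} Let $\cW$ be the complex Banach space
  of Lipschitz maps $w:\R^3\to\CC^3$ that vanish at $R_1,\dots,R_M$, with the
  Lipschitz constant as norm. Put
  \[\Phi_w(x):=(x_1+w(x_1),\dots,x_N+w(x_N)).\]
  If $w$ is real and $\|w\|<1/4$, then $\Phi_w$ is a bi-Lipschitz bijection that
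  commutes with permutations. Composition with it is an automorphism of $Y$,
  bounded uniformly in $w$. Approximating $u$ by smooth functions with compact
  support, we see that
  \begin{equation}
    \label{eq:cont}
    \|u\circ\Phi_w-u\|_{H^1}\to0\qquad\text{as }\|w\|\to0,\ w\text{ real}.
  \end{equation}

  For such $w$ define $\cL_w(v):=\cL(v\circ\Phi_w^{-1})$. Then $u\circ\Phi_w$ is
  a critical point of $\cL_w$. After a change of variables, $\cL_w$ is given by
  \eqref{eq:L} with $\nabla$ replaced by $(\Phi_w')^{-\mathsf T}\nabla$, with
  each volume element multiplied by $\det\Phi_w'$, and with each distance
  evaluated at the deformed points.

  The maps $w\mapsto\Phi_w'-I$ and
  $w\mapsto d_e:=(\ell_e\circ\Phi_w-\ell_e)/r_e$ are linear from $\cW$ to
  $L^\infty$, with norm at most $1$. For real $w$,
  \[
    \frac1{r_e\circ\Phi_w}
    =\frac1{r_e}\Big(1+2\frac{\ell_e}{r_e}\cdot d_e+d_e\cdot d_e\Big)^{-1/2}.
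  \]
  The last factor is a convergent power series in $L^\infty$ for complex $w$
  with $\|w\|<1/4$. The kernel $1/|y-y'|$ is treated in the same way, with
  $(w(y)-w(y'))/|y-y'|$ in place of $d_e$. By Hardy's inequality, the quadratic
  and quartic forms in \eqref{eq:L} remain bounded on $H^1$ when bounded
  coefficients are inserted. Hence $(w,v)\mapsto\cL_w(v)$ extends
  holomorphically to $\{\|w\|<1/4\}\times Y_\CC$, where $Y_\CC$ is the
  complexification of $Y$.

  \emph{Step 2: holomorphic dependence on the deformation.} Let
  $\kappa_1,\dots,\kappa_r$ be an $L^2$-orthonormal basis of the kernel of
  $\cL''(u)$. The operator
  $v\mapsto\cL''(u)v+\sum_l\langle v,\kappa_l\rangle\kappa_l$ is injective.
  Indeed, if it annihilates $v$, then pairing with $\kappa_l$ and using the
  symmetry of the Hessian gives $\langle v,\kappa_l\rangle=0$ for all $l$. So
  $v$ lies in the kernel and is orthogonal to it. The operator has index zero,
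  hence it is invertible.

  Polynomials multiplied by $e^{-|x|^2}$ are dense in $L^2$, and can be
  symmetrized. We can therefore find $\varphi_l\in Y$ of this form such that
  \begin{equation}
    \label{eq:inv}
    v\mapsto\cL''(u)v+\sum_l\langle v,\varphi_l\rangle\varphi_l
    \quad\text{is invertible from }Y\text{ to }Y^*.
  \end{equation}
  We have $|\Phi_w(x)-x|\le C\|w\|(1+|x|)$. So for small complex $w$ the
  functions $\varphi_l^w:=(\varphi_l\circ\Phi_w)\det\Phi_w'$ are dominated by
  $Ce^{-|x|^2/4}$, and they depend holomorphically on $w$ as elements of $L^2$.
  Define the holomorphic map
  \[
    \Gamma(w,v):=\cL_w'(v)+\sum_l
    \big(\langle v,\varphi_l^w\rangle-\langle u,\varphi_l\rangle\big)\varphi_l
    \in Y_\CC^*.
  \]
  For small real $w$, a change of variables gives
  $\langle u\circ\Phi_w,\varphi_l^w\rangle=\langle u,\varphi_l\rangle$, and so
  $\Gamma(w,u\circ\Phi_w)=0$. The derivative of $\Gamma$ in $v$ at $(0,u)$ is
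  the operator \eqref{eq:inv}. By the holomorphic implicit function theorem,
  the zeros of $\Gamma$ near $(0,u)$ form the graph of a holomorphic map $\Psi$.
  In view of \eqref{eq:cont}, there is $\eta>0$ such that $\Psi$ is holomorphic
  and bounded in $H^1$ on $\{\|w\|<2\eta\}$, and
  \begin{equation}
    \label{eq:Psi}
    \Psi(w)=u\circ\Phi_w\qquad\text{for real }w\text{ with }\|w\|<2\eta .
  \end{equation}

  \emph{Step 3: derivatives at a point.} Fix $x$ with $\varrho(x)>0$, and let
  $\rho:=\varrho(x)/4$. Let $v=(v^1,\dots,v^N)$ satisfy $\|v\|_x\le1$. Consider
  the map equal to $v^i$ on the ball of radius $\rho$ around $x_i$, for each
  $i$, and to $0$ at each nucleus. By the definition of $\|v\|_x$, it is
  $2$-Lipschitz. Kirszbraun's theorem extends it to a real $w_v\in\cW$ with
  $\|w_v\|\le2$.

  Let $\Omega$ be the ball of radius $\rho$ around $x$ in $\R^D$, and let
  $\|v_1\|_x,\dots,\|v_k\|_x\le1$. By \eqref{eq:Psi}, for small real
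  $t_1,\dots,t_k$,
  \[
    \Psi\Big(\sum_lt_lw_{v_l}\Big)=u\Big(\cdot+\sum_lt_lv_l\Big)
    \qquad\text{on }\Omega .
  \]
  We differentiate once in each $t_l$ at $t=0$, in the sense of distributions
  on $\Omega$. Cauchy's estimate on the polydisc $|t_l|\le\eta/(2k)$ yields
  \[
    \|\partial_{v_1}\cdots\partial_{v_k}u\|_{L^2(\Omega)}
    \le C(2k/\eta)^k\le C_1^{k+1}k!,
  \]
  with $C_1$ independent of $x$ and $k$. A coordinate vector multiplied by
  $\rho$ has $\|\cdot\|_x$-norm at most $1$, so it is an admissible $v_l$. Thus
  $u$ is smooth on $\Omega$. We apply the scaled Sobolev inequality
  \[
    |g(x)|\lesssim\rho^{-D/2}\sum_{|\beta|\le D}
    \rho^{|\beta|}\|\partial^\beta g\|_{L^2(\Omega)}
  \]
  to $g=\partial_{v_1}\cdots\partial_{v_k}u$. Since
  $(k+D)!\le2^{k+D}k!\,D!$, this gives \eqref{eq:C3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pf1}

\subsection{Case of floating Gaussians and of Gaussian orbitals}

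Let $H\psi=E\psi$. By Proposition~\ref{pro:approx}, it suffices to check the
three conditions.

Hardy's inequality gives $V\psi\in L^2$. Hence $\dv(A\nabla\psi)\in L^2$, which
is \eqref{eq:C1}.

The function $\psi$ is a critical point of \eqref{eq:L} on $Y=H^1\cap\cH$, with
$\lambda_1=E$ and $Q=0$. The Hessian is $2(H-E)$. Since $Y$ is the form domain
of $H|_{\cH}$ and $E$ is an isolated eigenvalue of finite multiplicity, the
spectral theorem shows that the Hessian is Fredholm of index zero. So
\eqref{eq:C3} follows from Proposition~\ref{pro:analytic}.

Finally let $\omega(x):=\min\{|x|,t\}$, for $t>0$. Then $\omega\psi\in Y$, and
\[(H-E)(\omega\psi)=-A\nabla\omega\cdot\nabla\psi-\dv(\psi A\nabla\omega)\]
is bounded in $Y^*$ uniformly in $t$. The numbers
$\langle\omega\psi,\varphi_l\rangle$ are also bounded, because $\varphi_l$ has
Gaussian decay. By \eqref{eq:inv}, $\sup_t\|\omega\psi\|_{H^1}<\infty$. Letting
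$t\to\infty$ gives \eqref{eq:C2}.

The statement in terms of $K$ follows because $\cS(\cF_m)$ is spanned by
$O(m^{4N})$ ECGs.

\subsection{Case of centred Gaussians}

Take an approximation of $\psi$ in $\cS(\cO_m)$ with error $Ce^{-cm}$, and
average it over $O(3)$. Averaging is a contraction of $H^1$ that fixes $\psi$
and each $r_e$. We obtain, with no larger error, a sum of $O(m^N)$ terms
\[P(x)\,g(x),\qquad g:=\exp\Big(-\sum_{f\in T}4^{j_f}r_f^2\Big),\]
where $P$ is an $O(3)$-invariant polynomial of degree at most $Nm$. By the first
fundamental theorem of invariant theory for the orthogonal group, $P$ is a
polynomial in the scalar products $x_i\cdot x_k$. Hence it is a polynomial of
degree at most $Nm$ in the variables $s_e:=r_e^2$, $e\in\cE$.

Order the monomials $s^\alpha$ by degree, and lexicographically within each
degree. Let $I$ be the set of those $\alpha$ with $|\alpha|\le Nm$ for which
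$s^\alpha$, as a function of $x$, is not a linear combination of earlier
monomials. The $s^\alpha$ with $\alpha\in I$ are linearly independent, and $P$
lies in their span. The order is compatible with multiplication, so $\alpha\in I$
and $\beta\le\alpha$ coordinatewise imply $\beta\in I$.

To bound $|I|$, note that every $O(3)$-orbit meets the subspace defined by
$x_1\in\R\times\{0\}^2$ and, if $N\ge2$, $x_2\in\R^2\times\{0\}$. Its dimension
is $d=1$ if $N=1$ and $d=3N-3$ otherwise. The $s^\alpha$, $\alpha\in I$, remain
independent on this subspace, where they are polynomials of degree at most
$2Nm$. Thus $|I|\lesssim m^d$.

For $\alpha\in I$, dominated convergence gives
\[
  g\prod_{e\in\cE}\Big(\frac{1-e^{-\tau s_e}}\tau\Big)^{\alpha_e}
  \longrightarrow g\,s^\alpha\qquad\text{in }H^1\text{ as }\tau\downarrow0.
\]
The left side is a combination of the functions
$g\exp(-\tau\sum_e\beta_es_e)$ with $\beta\in I$, which have the form
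\eqref{eq:centred}. So $Pg$ is approximated arbitrarily well by $|I|$ centred
ECGs. In total, $O(m^{N+d})$ of them give an error $O(e^{-cm})$, and $N+d=q$.
\qed

\subsection{Proof of Corollary~\ref{cor:ritz}}

A permutation of the particles maps trees to trees and each $\ell_e$ to some
$\pm\ell_{e'}$. The spans of $\cF_m$ and $\cO_m$ are invariant under
$y\mapsto-y$. Hence the projection
$\Pi u:=|G|^{-1}\sum_\pi\varepsilon(\pi)\,u\circ\pi$ onto $\cH$ preserves both
trial spaces. It is also a contraction of $H^1$.

Apply Theorem~\ref{thm:main}, followed by $\Pi$, to orthonormal eigenfunctions
for $E_1,\dots,E_k$. The Gram and energy matrices of the resulting functions
differ from $I$ and $\operatorname{diag}(E_1,\dots,E_k)$ by $O(e^{-cm})$. The
min--max principle gives the first assertion.

For the second, fix an integer $\mu$ with $H+\mu\ge1$, and let $m$ be a perfect
square. Let $g_1,\dots,g_K$ be the images under $\Pi$ of the products spanning
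$\cS(\cF_m)$. Let $\mathsf S$ be their Gram matrix and $\mathsf H$ the matrix of
the form of $H+\mu$. With $\eta:=2^{-m^2}$, put
\[
  \gamma_m:=\max_{a\in\R^K\setminus\{0\}}
  \frac{a\cdot\mathsf Sa}{a\cdot\mathsf Ha+\eta|a|^2}.
\]
The variational principle gives $\gamma_m\le(E_1+\mu)^{-1}\le1$. The
approximation in Proposition~\ref{pro:approx} has $|a|\le Ce^{Cm}$, so
$\gamma_m\ge(E_1+\mu)^{-1}-Ce^{-cm}$.

Rounding the entries of $\mathsf S$ and $\mathsf H$ to within $\eta^2$ changes
the numerator and the denominator by at most $K\eta$ times the denominator. It
therefore changes $\gamma_m$ by $O(K\eta)$. The entries are given by the closed
formulas of \citet{Boys1960} and \citet{Singer1960}. These involve rational
numbers with $O(m)$ bits, $\pi$, square roots, and the functions $e^{-t}$ and
$\int_0^1e^{-ts^2}ds$ for $t\ge0$. They can be evaluated to $O(m^2)$ bits in
time polynomial in $m$. The rounded maximum is then found by bisection, using
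exact tests of positive definiteness on rational matrices of size
$K=O(m^{4N})$. Taking $m$ of the order of a large multiple of $p$ completes the
proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:pf2}

Write $x=(x',x'')$, where $x'\in\R^N$ collects the first Cartesian coordinates
of all the particles. For a function $F$ on a product set, let
$\mathsf s_1(F)\ge\mathsf s_2(F)\ge\cdots$ be the singular values of the
integral operator with kernel $F(x',x'')$. Every ECG, and every product
spanning $\cS(\cO_m)$, is a function of $x'$ times a function of $x''$. A
combination of $K$ of them thus has rank at most $K$. The $L^2$ norm of a
kernel dominates its operator norm, so
\[e_K(\psi)\ge\mathsf s_{K+1}(\psi).\]
The next lemma, proved in Appendix~\ref{app:cusp}, is an analogue of the lower
bound of \citet{Newman1964} for rational approximation of the absolute value.

\begin{lemma}
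  \label{lem:cusp}
  The function $F_0(y):=|y|$ on $[-1,1]\times[-1,1]^2$ satisfies
  $\mathsf s_{K+1}(F_0)\ge e^{-C\sqrt K}$ for all $K\ge1$.
\end{lemma}

Let $\ell_e=x_i-R_a$. Near $x^0$ we factor out the cusp of \citet{Kato1957} by
writing $\psi=e^{c_er_e}\phi$. Since $\Delta r_e=2/r_e$, the singular terms
cancel, and
\[
  -\tfrac12\Delta\phi-c_e\nabla r_e\cdot\nabla\phi
  +\big(V-c_e/r_e-\tfrac12c_e^2-E\big)\phi=0.
\]
The coefficients are bounded near $x^0$. Interior $L^p$ estimates give
$\phi\in C^{1,1/2}$ there. Hence, uniformly for $y\in[-1,1]^D$ and small
$\delta>0$,
\[
  \psi(x^0+\delta y)=\psi(x^0)+\delta\nabla\phi(x^0)\cdot y
  +\delta c_e\psi(x^0)|y_i|+O(\delta^{3/2}).
\]
The affine part has rank at most $2$. The singular values of $|y_i|$ on
$[-1,1]^D$ are those of $F_0$ multiplied by $2^{(D-3)/2}$. Restriction to a
cube does not increase singular values, and the rescaling multiplies them by
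$\delta^{-D/2}$. Therefore
\[
  \delta^{-D/2}\,\mathsf s_{K+1}(\psi)
  \ge\delta\,|c_e\psi(x^0)|\,\mathsf s_{K+3}(F_0)-C\delta^{3/2}.
\]
Take $\delta=e^{-C'\sqrt K}$ with $C'$ large. By Lemma~\ref{lem:cusp}, the first
term on the right is at least twice the second. This gives
$\mathsf s_{K+1}(\psi)\ge ce^{-C\sqrt K}$, and the first assertion follows.

For the second, the operator with kernel $\prod_ie^{-|x_i|}$ is the $N$-th
tensor power of the operator with kernel $\psi_1(y):=e^{-|y|}$. Let
$k:=\lceil(K+1)^{1/N}\rceil$. The bound just proved applies to $\psi_1$, so
\[
  \mathsf s_{K+1}(\psi)\ge\mathsf s_{k^N}(\psi)\ge\mathsf s_k(\psi_1)^N
  \ge c\exp(-CK^{1/(2N)}).
\]
This proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:hf}}
\label{sec:pf3}

Separate spin components and real and imaginary parts, so that
$u\in H^1(\R^3;\R^p)$ with $p=4\nu$. Then $u$ is a critical point of a
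functional \eqref{eq:L}, with $N=1$, $A=I/2$ and all $\lambda_b\le-\lambda$ for
some $\lambda>0$. The Euler equations read
\begin{equation}
  \label{eq:hf}
  -\tfrac12\Delta u_b-\lambda_bu_b+\sum_{b'}W_{bb'}u_{b'}=0.
\end{equation}
The entries of the matrix $W-VI$ are linear combinations of convolutions
$(u_bu_{b'})*|\cdot|^{-1}$. They are bounded and tend to zero at infinity,
because $u_bu_{b'}\in L^1\cap L^3$.

By Hardy's inequality $Wu\in L^2$, which gives \eqref{eq:C1}.

Next, test \eqref{eq:hf} against $\omega^2u_b$, with $\omega:=\min\{|y|,t\}$,
and sum over $b$. Since $|W|\le\lambda/2$ outside a fixed ball,
\[
  \tfrac12\|\nabla(\omega u)\|_2^2+\lambda\|\omega u\|_2^2
  \le\tfrac12\|u\|_2^2+\int\omega^2|W||u|^2
  \le C+\tfrac\lambda2\|\omega u\|_2^2,
\]
with $C$ independent of $t$. This gives \eqref{eq:C2}.

The Hessian $\cL''(u)$ is the sum of the invertible operator
$\operatorname{diag}(-\Delta-2\lambda_b)$ and of terms of two kinds. The first
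are multiplications by $V$ or by bounded functions vanishing at infinity, which
are compact from $H^1$ to $H^{-1}$. The second are integral operators with
kernels $u_b(y)u_{b'}(y')/|y-y'|$, which are Hilbert--Schmidt on $L^2$ by
Hardy's inequality. So $\cL''(u)$ is Fredholm of index zero, and
Proposition~\ref{pro:analytic} gives \eqref{eq:C3}.

For $N=1$ a spanning tree is a single edge to a nucleus, so $X_m$ is the
complexification of $\cS(\cO_m)$. Proposition~\ref{pro:approx} now proves the
first assertion.

The approximating orbitals have Gram matrix $I+O(e^{-cm})$. Orthonormalizing
them keeps their components in $X_m$ and moves them by $O(e^{-cm})$ in $H^1$.
Since $\mathsf E$ is Lipschitz on bounded subsets of $H^1$, the second assertion
follows. \qed

\appendix

\section{Proofs of Lemmas~\ref{lem:lattice} and~\ref{lem:centre}}
\label{app:single}

\subsection{Proof of Lemma~\ref{lem:lattice}}

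Take $b:=1/(eDB^2)$ and put $t:=\sigma^2/4$, so that $tD(Bn)^2\le n/(4e)$. The
kernel of $e^{t\Delta}$ is $g(z):=(\pi\sigma^2)^{-D/2}e^{-|z|^2/\sigma^2}$.
Define
\[
  W:=\sum_{i=0}^{n-1}\frac{(-t\Delta)^iU}{i!},\qquad
  a_k:=h^D(\pi\sigma^2)^{-D/2}\,W(hk).
\]
Then $\supp W\subset\supp U$, and
\begin{equation}
  \label{eq:W}
  \|\partial^\beta W\|_\infty\le\Lambda e^n(Bn)^{|\beta|}\qquad(|\beta|\le n).
\end{equation}
In particular $\sum_k|a_k|\lesssim n^{D/2}e^n\Lambda\lesssim3^n\Lambda$.

We first compare $g*W$ with $U$. The sum telescopes in
\[
  \frac d{d\tau}\Big(e^{\tau\Delta}\sum_{i=0}^{n-1}\frac{(-\tau\Delta)^iU}{i!}\Big)
  =\frac{(-\tau)^{n-1}}{(n-1)!}\,e^{\tau\Delta}\Delta^nU .
\]
Since $e^{\tau\Delta}$ is a contraction of $H^1$, integrating over $[0,t]$ gives
\begin{equation}
  \label{eq:deconv}
  \|g*W-U\|_{H^1}\le\frac{t^n}{n!}\|\Delta^nU\|_{H^1}
  \lesssim\Lambda n\,\frac{(n/(4e))^n}{n!}\le\Lambda n4^{-n}.
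\end{equation}

We next discretize the convolution. The map $F(y):=W(y)g(\cdot-y)$ is smooth
and compactly supported, with values in $H^1$. Poisson summation gives
\begin{equation}
  \label{eq:poisson}
  h^D\sum_{k\in\Z^D}F(hk)-g*W
  =\sum_{l\in\Z^D\setminus\{0\}}\int F(y)e^{-2\pi il\cdot y/h}\,dy .
\end{equation}
For $0\le r\le n$ we have $|\xi|^re^{-t|\xi|^2/2}\le(n/t)^{r/2}\le(Cn)^r$,
because $t\ge b/(16n)$. By Plancherel's theorem, the derivatives of $g$ of order
$r$ have $H^1$ norm $O(n^D(Cn)^r)$. With \eqref{eq:W} and Leibniz's rule, the
derivatives of $F$ of order $n$ are bounded in $H^1$ by $\Lambda(C_2n)^n$, where
$C_2\ge1$ depends only on $B$ and $N$.

In the $l$-th integral of \eqref{eq:poisson}, integrate by parts $n$ times in a
coordinate where $l$ is largest in absolute value. The right side of
\eqref{eq:poisson} then has $H^1$ norm at most a constant times
\[\Lambda(C_2nh)^n\sum_{l\ne0}|l|_\infty^{-n}.\]
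The series is bounded uniformly for $n>D$. Choosing $b':=1/(2C_2)$ and adding
\eqref{eq:deconv} proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:centre}}

We have
\[e^{-|z-a|^2}=e^{-|a|^2}\sum_{i\ge0}\frac{(2a\cdot z)^i}{i!}\,e^{-|z|^2},\]
and we keep the terms with $i\le m$. For $0\le r\le i$ and $i\ge1$,
$|z|^re^{-|z|^2/2}\le i^{i/2}$. So for $i>m$ the $i$-th term has $H^1$ norm at
most a constant times
\[
  i\,\frac{(2|a|)^i\,i^{i/2}}{i!}\le i\Big(\frac{2e|a|}{\sqrt i}\Big)^i\le i4^{-i}.
\]
The sum of these bounds over $i>m$ is $O(2^{-m})$. \qed

\section{Proof of Lemma~\ref{lem:cusp}}
\label{app:cusp}

For a real $f\in L^2(0,1)$, extended by zero, put $f_1(y_1):=|y_1|f(y_1^2)$ and
$f_2(y_2,y_3):=f(y_2^2+y_3^2)$. Then $\|f_1\|_2\le\|f\|_2$,
$\|f_2\|_2=\sqrt\pi\|f\|_2$, and
\[
  \int|y|\,f_1f_2\,dy=\pi\,\mathsf Q(f),\qquad
  \mathsf Q(f):=\iint\sqrt{s+s'}\,f(s)f(s')\,ds\,ds'.
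\]
By the max--min formula for singular values, it suffices to find a space of
dimension $K+1$ on which $|\mathsf Q(f)|\ge e^{-C\sqrt K}\|f\|_2^2$.

Let $\phi$ range over the span of the functions $\sin(\pi k\tau/\sqrt K)$,
$1\le k\le K+2$, on $[0,\sqrt K]$, extended by zero. Put
$f(s):=s^{-5/4}\phi(-\log s)$, and impose $\int f=0$. This leaves at least
$K+1$ dimensions, and
\[\|f\|_2^2\le e^{3\sqrt K/2}\|\phi\|_2^2,\qquad
  \|\phi'\|_2\le3\pi\sqrt K\,\|\phi\|_2 .\]

Let $\tilde f(t):=\int e^{-ts}f(s)\,ds$. From
$2\sqrt{\pi s}=\int_0^\infty(1-e^{-ts})t^{-3/2}dt$ and $\int f=0$ we get
\[2\sqrt\pi\,|\mathsf Q(f)|=\int_0^\infty\big(t^{-1/4}\tilde f(t)\big)^2\frac{dt}t.\]
For $-1<\operatorname{Re}z<0$, Euler's Gamma function satisfies
$\int_0^\infty(e^{-ts}-1)t^{z-1}dt=\Gamma(z)s^{-z}$. Using $\int f=0$ again,
\[
  \int_0^\infty t^{-1/4+i\xi}\tilde f(t)\frac{dt}t
  =\Gamma(-\tfrac14+i\xi)\,\widehat\phi(\xi),\qquad
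  \widehat\phi(\xi):=\int\phi(\tau)e^{i\xi\tau}d\tau .
\]
The Gamma function has no zeros, so Stirling's formula gives
$|\Gamma(-\frac14+i\xi)|^2\gtrsim e^{-4|\xi|}$ on $\R$. By the bound on $\phi'$,
at least three quarters of $\int|\widehat\phi|^2$ comes from
$|\xi|\le6\pi\sqrt K$. Plancherel's theorem in the variable $\log t$ now yields
\[
  |\mathsf Q(f)|\gtrsim\int e^{-4|\xi|}|\widehat\phi(\xi)|^2d\xi
  \gtrsim e^{-24\pi\sqrt K}\|\phi\|_2^2\ge e^{-C\sqrt K}\|f\|_2^2 ,
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem[Ammann et~al.(2012)]{Ammann2012}
B.~Ammann, C.~Carvalho, and V.~Nistor.
Regularity for eigenfunctions of Schr\"odinger operators.
\emph{Lett. Math. Phys.}, 101:49--84, 2012.

\bibitem[Angenent(1990)]{Angenent1990}
S.~B. Angenent.
Nonlinear analytic semiflows.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem[Bachmayr et~al.(2014)]{Bachmayr2014}
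M.~Bachmayr, H.~Chen, and R.~Schneider.
Error estimates for Hermite and even-tempered Gaussian approximations in
quantum chemistry.
\emph{Numer. Math.}, 128:137--165, 2014.

\bibitem[Boys(1950)]{Boys1950}
S.~F. Boys.
Electronic wave functions I. A general method of calculation for the stationary
states of any molecular system.
\emph{Proc. R. Soc. Lond. A}, 200:542--554, 1950.

\bibitem[Boys(1960)]{Boys1960}
S.~F. Boys.
The integral formulae for the variational solution of the molecular
many-electron wave equation in terms of Gaussian functions with direct
electronic correlation.
\emph{Proc. R. Soc. Lond. A}, 258:402--411, 1960.

\bibitem[Braess(1995)]{Braess1995}
D.~Braess.
Asymptotics for the approximation of wave functions by exponential sums.
\emph{J. Approx. Theory}, 83:93--103, 1995.

\bibitem[Fournais et~al.(2004)]{Fournais2004}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and
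T.~{\O}. S{\o}rensen.
Analyticity of the density of electronic wavefunctions.
\emph{Ark. Mat.}, 42:87--106, 2004.

\bibitem[Fournais and S{\o}rensen(2021)]{Fournais2021}
S.~Fournais and T.~{\O}. S{\o}rensen.
Estimates on derivatives of Coulombic wave functions and their electron
densities.
\emph{J. Reine Angew. Math.}, 775:1--38, 2021.

\bibitem[Hangelbroek and Ron(2010)]{Hangelbroek2010}
T.~Hangelbroek and A.~Ron.
Nonlinear approximation using Gaussian kernels.
\emph{J. Funct. Anal.}, 259:203--219, 2010.

\bibitem[Hill(1985)]{Hill1985}
R.~N. Hill.
Rates of convergence and error estimation formulas for the Rayleigh--Ritz
variational method.
\emph{J. Chem. Phys.}, 83:1173--1196, 1985.

\bibitem[Hiyama et~al.(2003)]{Hiyama2003}
E.~Hiyama, Y.~Kino, and M.~Kamimura.
Gaussian expansion method for few-body systems.
\emph{Prog. Part. Nucl. Phys.}, 51:223--307, 2003.

\bibitem[H\"ormander(1990)]{Hormander1990}
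L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators I}.
Springer, second edition, 1990.

\bibitem[Hunziker(1986)]{Hunziker1986}
W.~Hunziker.
Distortion analyticity and molecular resonance curves.
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 45:339--358, 1986.

\bibitem[Jecko(2010)]{Jecko2010}
T.~Jecko.
A new proof of the analyticity of the electronic density of molecules.
\emph{Lett. Math. Phys.}, 93:73--83, 2010.

\bibitem[Kato(1957)]{Kato1957}
T.~Kato.
On the eigenfunctions of many-particle systems in quantum mechanics.
\emph{Comm. Pure Appl. Math.}, 10:151--177, 1957.

\bibitem[Klopper and Kutzelnigg(1986)]{Klopper1986}
W.~Klopper and W.~Kutzelnigg.
Gaussian basis sets and the nuclear cusp problem.
\emph{J. Mol. Struct. (Theochem)}, 135:339--356, 1986.

\bibitem[Kutzelnigg(1994)]{Kutzelnigg1994}
W.~Kutzelnigg.
Theory of the expansion of wave functions in a Gaussian basis.
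\emph{Int. J. Quantum Chem.}, 51:447--463, 1994.

\bibitem[Lieb and Simon(1977)]{LiebSimon1977}
E.~H. Lieb and B.~Simon.
The Hartree--Fock theory for Coulomb systems.
\emph{Comm. Math. Phys.}, 53:185--194, 1977.

\bibitem[Maday and Marcati(2020)]{Maday2020}
Y.~Maday and C.~Marcati.
Weighted analyticity of Hartree--Fock eigenfunctions.
arXiv preprint, 2020.

\bibitem[Maz'ya and Schmidt(2007)]{Mazya2007}
V.~Maz'ya and G.~Schmidt.
\emph{Approximate Approximations}.
American Mathematical Society, 2007.

\bibitem[Mitroy et~al.(2013)]{Mitroy2013}
J.~Mitroy, S.~Bubin, W.~Horiuchi, Y.~Suzuki, L.~Adamowicz, W.~Cencek,
K.~Szalewicz, J.~Komasa, D.~Blume, and K.~Varga.
Theory and application of explicitly correlated Gaussians.
\emph{Rev. Mod. Phys.}, 85:693--749, 2013.

\bibitem[Naulet and Rousseau(2016)]{NauletRousseau2016}
Z.~Naulet and J.~Rousseau.
Tails assumptions and posterior concentration rates for mixtures of Gaussians.
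arXiv preprint, August 2016.

\bibitem[Newman(1964)]{Newman1964}
D.~J. Newman.
Rational approximation to $|x|$.
\emph{Michigan Math. J.}, 11:11--14, 1964.

\bibitem[Scholz and Yserentant(2017)]{Scholz2017}
S.~Scholz and H.~Yserentant.
On the approximation of electronic wavefunctions by anisotropic Gauss and
Gauss--Hermite functions.
\emph{Numer. Math.}, 136:841--874, 2017.

\bibitem[Singer(1960)]{Singer1960}
K.~Singer.
The use of Gaussian (exponential quadratic) wave functions in molecular
problems I. General formulae for the evaluation of integrals.
\emph{Proc. R. Soc. Lond. A}, 258:412--420, 1960.

\end{thebibliography}

\end{document}
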